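\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\lss}{\preccurlyeq}

\begin{document}

\title{Population oscillations in low-dimensional stochastic Lotka--Volterra
models: A non-perturbative analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the stochastic lattice Lotka--Volterra model without a carrying capacity, the
one-loop correction to the oscillation frequency diverges in $d\le2$ dimensions.
We determine the finite behavior that replaces this divergence, with rigorous error
bounds for the particle system itself. For equal hopping rates and small predation
rate $\lambda$, both species are shown to remain near their coexistence densities
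for times exceeding every power of $1/\lambda$, uniformly in the size of a
sufficiently large lattice. In one dimension, the downward frequency shift, the
damping and the oscillation intensity are all of order $\lambda^{2/3}$. In two
dimensions the damping is of order $\lambda$, and the mean-field frequency
$\omega_0=\sqrt{\mu\sigma}$ is lowered by
$(\mu+\sigma)^2\lambda\ln(1/\lambda)/(48\pi D\omega_0)+O(\lambda)$, where $\mu$,
$\sigma$ and $D$ are the predator death, prey birth and hopping rates. The proof
combines a normal form for the master equation with an estimate showing that the
amplitude dependence of the frequency converts reaction noise into dissipation.
\end{abstract}

\section{Introduction}

Predator-prey cycles are a standard test of how much of a mean-field description
survives demographic noise. The Lotka--Volterra rate equations possess a continuous
family of closed orbits. A well-mixed population diffuses across these orbits until
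one species dies out, after a time proportional to the population size
\cite{Parker,Dobrinevski}. On large lattices, by contrast, Monte Carlo simulations
find lasting coexistence, with local oscillations that are markedly slower than the
rate equations predict \cite{Mobilia,Washenberger}. When a finite carrying capacity
damps the mean-field motion, such noise-sustained cycles are described by Gaussian
fluctuation theory \cite{McKane,Butler}.

Without a carrying capacity, the Gaussian theory has no stationary state in $d\le2$.
T\"auber \cite{Tauber} computed the one-loop corrections in the Doi--Peliti field
theory, keeping a bare damping $\gamma_0$ as a regulator. The singular part of his
frequency shift is
\begin{equation}
 -\frac{\lambda(\mu+\sigma)^2}{16\,\omega_0}\int\frac{d^dk}{(2\pi)^d}\,
 \frac1{\gamma_0+Dk^2},
\label{oneloop}
\end{equation}
which diverges as $\gamma_0^{-1/2}$ in one dimension and logarithmically in two. He
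proposed to read $\gamma_0$ as a self-consistently generated damping, although the
one-loop damping found there is negative. Later reviews \cite{Review18,Review24}
rest on this calculation. Yao, Swailem, Dobramysl and T\"auber \cite{Yao} met the
same divergence in the rock-paper-scissors model and cut it off with a damping of
first order in the reaction rate. To our knowledge, it has not been established that
the fluctuations saturate, nor at which scale they do so.

The purpose of this paper is to answer both questions for small $\lambda$. We show
that the divergence is cut off at the rate $\lambda^{2/3}$ in one dimension and
$\lambda$ in two, and we obtain the renormalized frequency and damping. The estimates
hold at fixed $\lambda$ for arbitrarily large lattices, and for times longer than the
oscillation coherence time by any power of $1/\lambda$.

The physical mechanism was identified by Abta, Schiffer and Shnerb \cite{Abta} for
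two coupled patches. Noise produces amplitude differences, the amplitude-dependent
frequency turns them into phase differences, and migration then removes intensity. We
make this quantitative for an extended system by means of a noisy complex
Ginzburg--Landau equation. Such equations are familiar for coupled oscillators and
cyclic competition \cite{Risler,Serrao}, but here the cubic coefficient is purely
imaginary. Kuksin and Nersesyan \cite{Kuksin} treated that case for spatially smooth
noise in a bounded domain with Dirichlet conditions, while the two-dimensional white
noise results \cite{Trenberth,Matsuda} use a dissipative cubic term.

Several of our tools are borrowed. The nonlocal normal form is of the type introduced
by Shatah \cite{Shatah}. The subtraction of the linear fluctuations follows Da Prato
and Debussche \cite{DPD}, and was carried out for a spin system by Mourrat and Weber
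\cite{MW}. A wavevector cutoff tied to the size of the solution appears in the work
of Hairer and Rosati \cite{HR}. Our two test functions are inspired by hypocoercivity
\cite{Villani} and by local time estimates for stationary solutions \cite{Shirikyan}.

Section~\ref{model} defines the model and states the result. Section~\ref{amp}
derives the amplitude equation, and Section~\ref{sat} bounds its solutions uniformly
in time and volume. Section~\ref{corr} extracts the oscillation parameters and
compares them with the one-loop theory. We close with a summary and open problems.
Three appendices contain technical estimates.

\section{Stochastic lattice Lotka--Volterra model}
\label{model}

\subsection{Reactions and mean-field oscillations}

Each site $x$ of the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, $d\in\{1,2\}$,
carries $A_x$ predators and $B_x$ prey, without occupation restrictions. The on-site
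reactions
\[
 A\to\emptyset,\qquad B\to B+B,\qquad A+B\to A+A
\]
occur at the rates $\mu A_x$, $\sigma B_x$ and $\lambda A_xB_x$. Every particle hops
to each neighboring site at rate $D$. We fix $\mu,\sigma,D>0$ and start from
$A_x=\lfloor\sigma/\lambda\rfloor$, $B_x=\lfloor\mu/\lambda\rfloor$. The relative
deviations from the coexistence point are collected in the complex field
\[
 z_x=\frac{\lambda A_x-\sigma}{\sqrt\sigma}-i\,\frac{\lambda B_x-\mu}{\sqrt\mu}.
\]

A reaction or hopping channel $\alpha$ changes $z$ by $\lambda j_\alpha$ at rate
$W_\alpha(z)/\lambda$. The vector $j_\alpha$ is supported on one or two sites, and
$W_\alpha$ is a polynomial of degree at most two with $W_\alpha(0)>0$. Neither depends
on $\lambda$. The generator
\[
 \mathcal LO(z)=\lambda^{-1}\sum_\alpha W_\alpha(z)\,[O(z+\lambda j_\alpha)-O(z)]
\]
yields the drift
\begin{equation}
 \mathcal Lz=\mathcal Az+g_2(z^2-z^{*2}),\qquad
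 \mathcal A=i\omega_0+D\Delta_1,\qquad g_2=\frac{i\sqrt\mu-\sqrt\sigma}4 .
\label{drift}
\end{equation}
Here $\omega_0=\sqrt{\mu\sigma}$, and $\Delta_a$ is the lattice Laplacian with spacing
$a$. The symbol of $-D\Delta_1$ is $E_k=2D\sum_i(1-\cos k_i)$. Summing over the
channels at $z=0$, one finds the noise covariances per unit time in Fourier space,
\begin{equation}
 \lambda\,[2(\mu+\sigma)+4E_k]\ \text{ for } zz^*,\qquad
 2\lambda\,(\mu-\sigma+i\omega_0)\ \text{ for } zz .
\label{noise}
\end{equation}

\subsection{Renormalized oscillation parameters}

On a length scale $1/\eps$, diffusion acts at a rate $\eps^2$, and noise builds up an
intensity $|z|^2\sim\lambda\eps^{d-2}$. The frequency shift is proportional to this
intensity. It competes with diffusion when
\[
 \eps=\lambda^{1/(4-d)},
\]
which defines $\eps$ from now on.

Fix a smooth radial function $\hat\chi$ with values in $[0,1]$, equal to $1$ for
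$|k|\le1$ and to $0$ for $|k|\ge2$. Let $\chi_N$ be the kernel with Fourier transform
$\hat\chi(k/N)$. Put $z^c_x=z_x\ind_{\{|z_x|\le1\}}$; this truncation keeps extremely
rare prey outbreaks from dominating expectation values. The coarse-grained amplitude
$\hat z$ is obtained by multiplying the Fourier coefficients of $z^c$ by
$\hat\chi(k/\Lambda\eps)$, with a fixed number $\Lambda$.

Write $\overline O=T^{-1}\int_0^T\E\,O(t)\,dt$. The frequency and damping at lag $s$
are defined by the autocorrelation coefficient,
\begin{equation}
 \rho(s)=\frac{\overline{\hat z_x(t+s)\,\hat z_x(t)^*}}
 {\bigl(\,\overline{|\hat z_x(t+s)|^2}\ \,\overline{|\hat z_x(t)|^2}\,\bigr)^{1/2}}
 =e^{(i\omega_R-\gamma_R)s},
\label{rho}
\end{equation}
with the logarithm continued from $\rho(0)=1$.

\begin{theorem}
For every sufficiently large $\Lambda$ there are $h_0,c,C>0$, depending only on
$\mu,\sigma,D,\Lambda$ and $\hat\chi$, with the following property. Let $p\ge1$ and
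$\lambda<\lambda_0(p)$. Then for all
\[
 L\ge\eps^{-1},\qquad \eps^{-2}\le T\le\lambda^{-p},\qquad
 \eps^{-3/2}\le s\le h_0\eps^{-2},
\]
the following statements hold.

(a) At each site $x$, with probability at least $1-\lambda^p$, one has
$|z_x(t)|\le\eps^{0.99}$ for all $t\le T$.

(b) In one dimension, each of $\omega_0-\omega_R$, $\gamma_R$ and
$\overline{|z^c_x|^2}$ lies between $c\lambda^{2/3}$ and $C\lambda^{2/3}$.

(c) In two dimensions, $c\lambda\le\gamma_R\le C\lambda$ and
\begin{align}
 \Bigl|\,\omega_R-\omega_0+\frac{(\mu+\sigma)^2}{48\pi D\omega_0}\,
 \lambda\ln\frac1\lambda\,\Bigr|&\le C\lambda,\label{main}\\
 \Bigl|\,\overline{|z^c_x|^2}-\frac{\mu+\sigma}{4\pi D}\,
 \lambda\ln\frac1\lambda\,\Bigr|&\le C\lambda .\label{intensity}
\end{align}
\end{theorem}

Below, $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants that are independent of
$\lambda$, $L$ and $T$, and of the level $N$ introduced in Section~\ref{split}.

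\section{Amplitude equation}
\label{amp}

\subsection{Elimination of the non-resonant terms}

A \emph{local form} is a translation-invariant multilinear expression in $z$ and
$z^*$ whose kernel decays exponentially on the infinite lattice. It acts on
periodically extended configurations. Its \emph{charge} is the number of factors $z$
minus the number of factors $z^*$.

\begin{lemma}\label{nf}
There are quadratic and cubic sums of local forms $H_2,H_3$ and a constant $H_0$ such
that $w=z+H_2(z)+H_3(z)+\lambda H_0$ satisfies, for $\|z\|_\infty\le1$ and
$L\ge1/\eps$,
\[
 \mathcal Lw=\mathcal Aw+G(z,z,z^*)+\lambda\mathcal K(z)
 +O(\|z\|_\infty^4+\lambda^2).
\]
Here $\mathcal K$ is a real-linear local form, and $G$ is a cubic local form whose
kernel sums to $-ig$, with
\[
 g=\frac{\mu+\sigma}{24\,\omega_0}.
\]
\end{lemma}

\begin{proof}
For a local form $H$ of degree at most three, Taylor's formula gives
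\[
 \mathcal LH=H'[\mathcal Lz]+\frac\lambda2\sum_\alpha W_\alpha H''[j_\alpha,j_\alpha]
 +O(\lambda^2).
\]
The channel sum is a sum of local forms, up to finite-size errors that are
exponentially small in $L$. On forms of charge $n$, the operator
$H\mapsto H'[\mathcal Az]-\mathcal AH$ multiplies the Fourier symbol by
\begin{equation}
 i(n-1)\omega_0-\sum_jE_{k_j}+E_{\sum_jk_j}.
\label{hom}
\end{equation}
For $n\ne1$ this is a nowhere vanishing analytic periodic function. Its reciprocal has
exponentially decaying Fourier coefficients, so the operator is invertible on such
forms.

We choose $H_2$ to cancel the quadratic term in (\ref{drift}), and $H_0$ to cancel the
constant of order $\lambda$. We then choose $H_3$ to cancel the terms of charge
$3,-1,-3$ in $H_2'[g_2(z^2-z^{*2})]$. The linear terms of order $\lambda$ define
$\mathcal K$.

The remaining cubic term arises from the $z^{*2}$ part of $H_2$. By (\ref{hom}), the
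symbol of that part at zero wavevectors is $ig_2/3\omega_0$. Differentiating it along
the $z^2$ part of $(g_2(z^2-z^{*2}))^*$ gives $-2i|g_2|^2/3\omega_0=-ig$.
\end{proof}

The value of $g$ agrees with the small-amplitude expansion of the deterministic
Lotka--Volterra period \cite{Waldvogel}.

\subsection{Slow variables}

Let $\tau=\eps^2t$, place site $x$ at position $\eps x$, and regard lattice fields as
step functions on the torus of side $\ell=\eps L\ge1$. Define
\begin{equation}
 \psi=\eps^{-1}e^{-i\Omega t}w,\qquad \Omega=\omega_0-\eps^2\nu,\qquad
 \nu=\begin{cases}0,&d=1,\\[2pt]
 \dfrac{g(\mu+\sigma)}{\pi D}\ln\dfrac1\eps,&d=2.\end{cases}
\label{psi}
\end{equation}
Put $\kappa=1/100$, and let $\tau_*$ be the first time at which
$\|z\|_\infty>\eps^{1-\kappa}$. Up to $\tau_*$, Lemma~\ref{nf} gives
\begin{align}
 d\psi&=(D\Delta_\eps\psi+F)\,d\tau+dM,\label{eqpsi}\\
 F&=G(\psi,\psi,\psi^*)+i\nu\psi+\eps^{2-d}\mathcal K_\tau(\psi)+O(\eps^{1-4\kappa}).
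 \nonumber
\end{align}
Here $M$ is a jump martingale, and $\mathcal K_\tau$ is $\mathcal K$ in the rotating
frame.

We separate the linear fluctuations by defining $X$ and $v$ through
\[
 dX=(D\Delta_\eps-1)X\,d\tau+dM,\qquad \partial_\tau v=(D\Delta-1)v+F+\psi ,
\]
with $X(0)=0$ and $v(0)=\psi(0)=O(\eps)$. The equation for $v$ contains the continuum
Laplacian, whereas $\psi-X$ solves the same equation with $\Delta_\eps$. By the local
central limit theorem \cite{Lawler}, the two heat kernels at time $\tau$ differ by
$O(\min(1,\eps/\sqrt\tau))$ in $L^1$. Since $|F|+|\psi|\lesssim\eps^{-3\kappa}$,
Duhamel's formula gives the deterministic bounds
\begin{equation}
 \psi=X+v+O(\eps^{1-3\kappa}),\qquad |X|+|v|+|\nabla v|\lesssim\eps^{-3\kappa}
 \qquad(\tau\le\tau_*).
\label{crude}
\end{equation}
Likewise, $v$ is H\"older continuous in time with exponent $1/2$ and constant
$O(\eps^{-3\kappa})$.

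Appendix~\ref{gauss} extends $X$ beyond $\tau_*$ and constructs a centered Gaussian
field $X^G$ such that
\begin{equation}
 \bigl(\E|X(\tau,x)-X^G(\tau,x)|^n\bigr)^{1/n}\le C_n\eps^{2/5}
\label{kmt}
\end{equation}
for all $n,\tau,x$. The variance of $X^G$ is bounded in $d=1$. In $d=2$ it is
\begin{equation}
 \E|X^G|^2=\frac{\mu+\sigma}{2\pi D}\ln\frac1\eps+O\Bigl(1+\ln_+\frac1\tau\Bigr).
\label{var}
\end{equation}

\subsection{Separation of short wavelengths}
\label{split}

To examine amplitudes of order $N$, where $1\le N\le\eps^{-4\kappa}$, we also split the
fluctuations at wavenumber $N$. Let $X_N$ and $M_N$ be the trigonometric polynomials
obtained from the lattice fields $X$ and $M$ with the multiplier $\hat\chi(k/N)$. Let
$Z$ be the step function with lattice values $X-X_N$, and set
\[
 y=(v+X_N)/N,\qquad b=N^{d-2}.
\]

We write $\beta[\cdot]$ for the drift of a process and $Q[\cdot]$ for the rate of its
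predictable quadratic variation. Before $\tau_*$, the jumps of $M_N$ are $O(\eps)$,
and for complex functions $f$
\begin{equation}
 Q\Bigl[\mathrm{Re}\int f^*M_N\,dx\Bigr]\asymp\|\chi_N*f\|_{L^2}^2 .
\label{qv}
\end{equation}
Indeed, the scaling prefactor is $\lambda\eps^{d-4}=1$, and all $W_\alpha$ are bounded
above and below. Predator deaths and prey births already move $z$ in two orthogonal
directions. The derivative of $w-z$ has operator norm $O(\eps^{1-\kappa})$ and
preserves both bounds. In particular, $Q[y(x)]\lesssim b$.

For $\T\ge1$, introduce the stopped average
\[
 \av O=\frac1{\T\ell^d}\,\E\int_0^{\T\wedge\tau_*}\!d\tau\int dx\;O(\tau,x).
\]
The notation $U\lss U'$ means $U\le C_\theta N^\theta U'$ for every $\theta>0$. A field
$\Theta$ has \emph{size} $a$ if $\av{|\Theta|^n}^{1/n}\lss a$ for every $n$. Thus $X_N$
has size $1$. For a smooth function $\varphi$ supported in the centered unit cube, let
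$\varphi_r=r^{-d}\varphi(\cdot/r)$.

\begin{lemma}\label{rem}
Before $\tau_*$,
\begin{equation}
 dy=\bigl(D\Delta y-igN^2|y|^2y+\mathcal R\bigr)d\tau+N^{-1}dM_N .
\label{eqy}
\end{equation}
The remainder $\mathcal R$ is a finite sum of terms $P(y)Y$, where $P$ is a monomial in
$y,y^*$ of degree at most two and $Y=\Theta_0+\nabla\cdot\Theta_1$. The fields
$\Theta_0$, $|\Theta_1|^2$ and $\varphi_r*Y$ have size $b$, for each fixed $\varphi$
and $N^{-3/5}\le r\le1$.
\end{lemma}

The proof is in Appendix~\ref{wick}. The choice of $\nu$ in (\ref{psi}) is what cancels
the logarithm (\ref{var}) in $\mathcal R$.

\section{Fluctuation-induced saturation of the amplitude}
\label{sat}

The cubic term in (\ref{eqy}) only rotates $y$. We show that it nevertheless confines
the amplitude.

\begin{lemma}\label{mom}
For every $K>4$ one has $\av{|v|^K}\le C_K$, and $\av{|\nabla v|^2}\le C$, uniformly in
$\T\ge1$, $\ell\ge1$ and small $\lambda$.
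\end{lemma}

The proof occupies this section. By (\ref{crude}), $\mathcal M=\av{|v|^K}$ is finite.
For large $N\le\eps^{-4\kappa}$ put
\[
 \Pi=N^{-K}(1+\mathcal M),\qquad\text{so that}\quad\av{|y|^K}\lss\Pi .
\]
This bounds the probability of finding $|y|$ of order one by $\Pi$. We shall improve
the bound by a power of $N$.

\subsection{Intensity balance}

Let $\varpi=\min(1,|y|^K)$. If $\Theta$ has size $a$, then
\begin{equation}
 \av{|\Theta|(1+|y|^4)\varpi}\lss a\Pi .
\label{trunc}
\end{equation}
On the set $|\Theta|\le aN^\theta$, use $(1+|y|^4)\varpi\le2|y|^K$. The complement has
measure smaller than any power of $1/N$, and H\"older's inequality applies there
because $K>4$.

Let $\Phi$ be the radial function with $\Phi(0)=\Phi'(0)=0$ and radial second
derivative $\varpi$. Both eigenvalues of its Hessian are comparable to $\varpi$, and
its gradient is $O(|y|\varpi)$. Apply Dynkin's formula to $\int\Phi(y)\,dx$.

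The cubic term drops out. Diffusion contributes at most $-c\av{\varpi|\nabla y|^2}$,
and the jumps at most $Cb\av{\varpi+\eps^K}$. After an integration by parts, each term
of $\mathcal R$ contributes at most
\[
 C\av{|\Theta_0|(1+|y|^4)\varpi+|\Theta_1|(1+|y|^2)\varpi|\nabla y|}.
\]
The initial value of $\Phi$ is $O(\eps^{K+2})$. Young's inequality and (\ref{trunc})
therefore give
\begin{equation}
 \av{\varpi|\nabla y|^2}+\frac1{\T\ell^d}\,\E\int\Phi\bigl(y(\T\wedge\tau_*,x)\bigr)dx
 \lss b\Pi .
\label{energy}
\end{equation}
Gradients are thus small, on average, in the regions of large amplitude.

\subsection{Local intensity and phase differences}

Choose
\[
 \eta=N^{-1/20},\qquad r=\eta N^{(1-d)/2},\qquad q=N^{-2}r^{-d}.
\]
In both dimensions,
\begin{equation}
 r^2b=\frac{\eta^2}N,\qquad q=\frac b{N\eta^d},\qquad
 q\le b\le\frac{\sqrt b}r=\frac{b\sqrt N}\eta\le N\eta^2 .
\label{par}
\end{equation}
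Let $\square$ be the cube of side $r$ centered at $x$. Denote by $S$ the fraction of
$\square$ on which $|y|>1$, and by $V^2$ the mean of
$r^2\ind_{\{|y|>1\}}|\nabla y|^2$ over $\square$. Then
\begin{equation}
 \av S\lss\Pi,\qquad\av{V^2}\lss r^2b\,\Pi,\qquad\av{V\sqrt S}\lss r\sqrt b\,\Pi .
\label{SV}
\end{equation}

For smooth $f$ supported in $3/2<|y|<11$, write $[f]_\varphi=\varphi_r*f(y)$.
Poincar\'e's inequality bounds the mean square deviation of $f(y)$ on $\square$ by
$CV^2$, and its mean absolute deviation by $CV\sqrt S$. In particular,
$|[f]_\varphi|\lesssim V\sqrt S$ whenever $\int\varphi=0$.

Let $f^\circ$ be the derivative of $f$ along the flow $\dot y=-ig|y|^2y$. We claim that
\begin{equation}
 \beta\bigl[[f]_\varphi\bigr]=Dr^{-2}[f]_{\Delta\varphi}+N^2[f^\circ]_\varphi
 +\mathrm{err},\qquad\av{|\mathrm{err}|}\lss b\Pi .
\label{ito}
\end{equation}
The Hessian terms produced by diffusion and by the jumps are bounded by
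$C(V^2/r^2+bS)$. A term of $\mathcal R$ contributes expressions
$\varphi_r*(\tilde f(y)Y)$, where $\tilde f$ is of the same type as $f$. If $m$ is the
mean of $\tilde f(y)$ on $\square$, such an expression equals
\[
 m\,\varphi_r*Y+\varphi_r*\bigl((\tilde f(y)-m)\Theta_0\bigr)
 +\varphi_r*\bigl((\tilde f(y)-m)\nabla\cdot\Theta_1\bigr).
\]
Truncate the fields $\varphi_r*Y$, $\Theta_0$ and $\Theta_1$ as in the proof of
(\ref{trunc}). The first two terms are then at most $CN^\theta bS$. After an
integration by parts, the third is at most $CN^\theta\sqrt b\,V\sqrt S/r$. The
discarded parts are smaller than any power of $1/N$, in the third term up to a factor
$1+\av{\varpi|\nabla y|^2}^{1/2}$. Now (\ref{energy}), (\ref{SV}) and $\Pi\ge N^{-K}$
prove (\ref{ito}).

By (\ref{qv}), $Q[[f]_\varphi]\lesssim qS$. The functions of these averages used below
have derivatives $O(N^4)$ up to third order. As the jumps are $O(\eps)$, the
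second-order It\^o formula holds for them with an error $O(\eps^{1/2}S)$, which is
negligible throughout.

We use three functions $f$:
\begin{itemize}
\item $f_0$ is radial, takes values in $[0,1]$, equals $1$ for $4\le|y|\le8$, and
vanishes outside $3\le|y|\le9$;
\item $f_1$ is $y/|y|$ times a radial cutoff that equals $1$ on the annulus
$2\le|y|\le10$;
\item $f_2$ is radial and equals $|y|^2$ on this annulus.
\end{itemize}
Fix $\varphi_0\ge0$ with integral $1$, and a real $\varphi\ne0$ with integral $0$.
Define
\[
 \zeta=[f_0]_{\varphi_0},\qquad
 J_\varphi=\mathrm{Im}\bigl([f_1]_{\varphi_0}^*[f_1]_\varphi\bigr),\qquad
 R=[f_2]_\varphi+\frac{D}{gr^2N^2}\,J_{\Delta\varphi}.
\]
Here $\zeta$ selects the regions of interest, $J=J_\varphi$ measures a phase
difference, and $R$ measures an intensity difference. The last term in $R$ is designed
to cancel its diffusive drift.

The rotation leaves $\zeta$ and $[f_2]_\varphi$ unchanged. With $y_j=y(x_j)$, its
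contribution to $\beta[J_\varphi]$ is
\[
 -gN^2\iint\varphi_{0,r}(x-x_1)\,\varphi_r(x-x_2)\,(|y_2|^2-|y_1|^2)\,
 \mathrm{Re}\bigl(f_1(y_1)^*f_1(y_2)\bigr)\,dx_1dx_2 .
\]
When both values lie in the annulus, the real part equals
$1-|f_1(y_1)-f_1(y_2)|^2/2$. The fraction of $\square$ outside the annulus, multiplied
by $\zeta$, is $O(V^2)$. This follows from Poincar\'e's inequality for a radial
function that equals $1$ on the support of $f_0$ and $0$ outside the annulus. Hence the
double integral differs from $[f_2]_\varphi$ by a quantity whose product with $\zeta$
is $O(V^2)$.

By (\ref{SV}) and (\ref{ito}), the other contributions to $\beta[J_\varphi]$ have mean
absolute value $\lss(\sqrt b/r)\Pi$. In view of (\ref{par}),
\[
 \av{\zeta\,|\beta[J_\varphi]+gN^2[f_2]_\varphi|}\lss N^2r^2b\,\Pi ,
\]
and the same holds with $\Delta\varphi$ in place of $\varphi$. Also
$N^2\av{|R-[f_2]_\varphi|}\lss(\sqrt b/r)\Pi$. We arrive at
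\begin{equation}
 \av{\zeta|\beta[J]+gN^2R|}\lss N\eta^2\Pi,\qquad
 \av{\zeta|\beta[R]|}\lss b\Pi,\qquad
 \av{|\beta[\zeta]|}\lss\frac{b\sqrt N}\eta\,\Pi .
\label{three}
\end{equation}

The quadratic variation rates of $\zeta,J,R$ are $O(qS)$. For $R$ we also need the
lower bound
\begin{equation}
 Q[R]\ge q\,(c\zeta-CV^2-C\eta S).
\label{lower}
\end{equation}
To obtain it, let $m$ be the mean of the vector $f_2'(y)$ on $\square$. Since $Nr$ is
large, $\|\chi_N*\varphi_r\|_{L^2}^2\ge cr^{-d}$. Then (\ref{qv}) and Poincar\'e's
inequality give $Q[[f_2]_\varphi]\ge q(c|m|^2-CV^2)-C\eps^{1/2}S$. On the support of
$f_0$ one has $|f_2'|\ge6$, so $\zeta\lesssim|m|^2+V^2$. The second term of $R$ has
quadratic variation rate $O((rN)^{-4}qS)$. This proves (\ref{lower}).

\subsection{Bounds on the amplitude distribution}

Put $\delta=\eta/N$. We apply Dynkin's formula to two test functions that are bounded
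by $C\zeta$. Both vanish initially, and by (\ref{energy}) their final values contribute
$\lss b\Pi$.

The first test function is
\[
 \zeta\,N^{-1/2}\tanh(N^{1/2}J)\tanh(R/\delta).
\]
The term $-gN^2R$ in $\beta[J]$ contributes a nonpositive drift. This drift is at most
$-cN^2\delta\zeta$ on the set where $|J|\le N^{-1/2}$ and $|R|\ge\delta$. By
(\ref{three}), the mean of all other terms is $\lss\Pi$ times
\[
 N\eta^2+\frac b{\sqrt N\,\delta}+\frac b\eta+\frac q{\sqrt N\,\delta^2}+b
 \;\lesssim\;N\eta^2+\frac{b\sqrt N}{\eta^{d+2}}\;\lesssim\;N\eta^2 .
\]
The four entries before the boundary term $b$ come from $\beta[J]$, $\beta[R]$,
$\beta[\zeta]$ and the second derivatives. We divide by $N^2\delta=N\eta$. Moreover,
$J^2\lesssim V^2$ shows that the set $|J|>N^{-1/2}$ has measure $\lss\eta^2\Pi$. Hence
\begin{equation}
 \av{\zeta\,\ind_{\{|R|\ge\delta\}}}\lss\eta\Pi .
\label{conc}
\end{equation}
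In words, small phase gradients force the intensity to be nearly uniform.

The noise does not allow such uniformity. The second test function is
$\zeta H(R/\delta)$, where $H$ is smooth, compactly supported, and equal to the square
of its argument on $[-1,1]$. Its second derivative in $R$ contributes
$\zeta Q[R]/\delta^2$ where $|R|<\delta$, and $O(\zeta q/\delta^2)$ elsewhere. With
(\ref{three}), (\ref{lower}) and (\ref{conc}),
\[
 \frac q{\delta^2}\av{\zeta^2\ind_{\{|R|<\delta\}}}\lss
 \Bigl(\frac{q\eta}{\delta^2}+\frac b\delta+\frac{b\sqrt N}\eta+\frac q\delta+b\Bigr)\Pi .
\]
Since $q/\delta^2=bN/\eta^{d+2}$ and $b/\delta=bN/\eta$, the first entry dominates.
Together with (\ref{conc}), this gives $\av{\zeta^2}\lss\eta\Pi$.

By Poincar\'e's inequality,
$\av{f_0(y)^2}\lesssim\av{\zeta^2}+\av{V^2}\lss\eta\Pi$. The set $|X_N|>N$ has measure
smaller than any power of $1/N$. For all sufficiently large $N$ we conclude that
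\[
 \av{\ind_{\{5N\le|v|\le7N\}}}\le CN^{-K-1/40}(1+\mathcal M).
\]
For $N>\eps^{-4\kappa}$ the left side vanishes by (\ref{crude}). Summing over
$N=N_0(7/5)^j$, $j\ge0$, yields
\[
 \mathcal M\le(5N_0)^K+C'N_0^{-1/40}(1+\mathcal M),
\]
with $C'$ independent of $N_0$. A large fixed $N_0$ gives $\mathcal M\le C_K$.

Finally, repeat the intensity balance with $N=1$ and $\Phi=|y|^2$. It gives
$\av{|\nabla y|^2}\lesssim1+\sum\av{(|\Theta_0|+|\Theta_1|^2)(1+|y|^4)}\lesssim1$.
Since $\nabla X_1$ has bounded moments, Lemma~\ref{mom} follows.

\section{Fluctuation corrections in the coexistence phase}
\label{corr}

\subsection{Persistence of both species}
\label{pers}

Assume first that $L\le\lceil\lambda^{-p-1}\rceil$, and let $\T=\eps^2T$. We show that
\begin{equation}
 \mathbb P(\tau_*\le2\T)=O(\lambda^n)\qquad\text{for every }n .
\label{stop}
\end{equation}
All moments of $X$ are bounded by powers of $\ln(1/\eps)$, by (\ref{kmt}) and
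(\ref{var}). The total jump rate is polynomial in $1/\lambda$. On a time grid whose
mesh is a sufficiently high power of $\lambda$, no interval contains two jumps, except
with probability $O(\lambda^n)$. The field $X$ then changes by $O(\eps)$ within each
interval. A union bound over grid times and sites shows that
$|X|\le\eps^{-\kappa}/8$ everywhere up to time $2\T$, again except with probability
$O(\lambda^n)$.

If this bound holds and $\tau_*\le2\T$, then $|v(\tau_*,x)|\ge\eps^{-\kappa}/4$ at some
point. By the H\"older bounds on $v$, we have $\tau_*\ge\eps^2$, and
$|v|\ge\eps^{-\kappa}/8$ on a preceding space-time cylinder of volume $c\eps^{d+2}$.
Lemma~\ref{mom} and Markov's inequality bound the probability of this event by
$C_K\T\ell^d\eps^{\kappa K-d-2}$. Taking $K$ large proves (\ref{stop}), and hence part
(a).

Appendix~\ref{large} transfers part (a), and all averages in the theorem, to larger
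lattices. We may therefore keep the restriction on $L$.

\subsection{Renormalized damping and oscillation frequency}

Stop all processes at $\tau_*$. The fields entering the averages below are polynomially
bounded, so by (\ref{stop}) this changes the averages by $O(\lambda^n)$. Write
$\|\cdot\|_n$ for the $L^n$ norm of the average over space, the time interval $[0,\T]$
and the ensemble. The coarse-grained amplitude satisfies
\[
 \eps^{-1}e^{-i\Omega t}\hat z=\Psi+O(\eps^{0.9}),\qquad \Psi=\chi_\Lambda*v+X_\Lambda .
\]
This error is much smaller than the scaled lag $h=\eps^2s\ge\eps^{1/2}$. We have
\[
 d\Psi=\Xi\,d\tau+dM_\Lambda,\qquad
 \Xi=D\Delta\Psi+\chi_\Lambda*F+O(\eps^{3/4}).
\]

By Lemma~\ref{mom}, each $\|\Psi\|_n$ is bounded. Use Lemma~\ref{rem} with $N=1$ to
express $F$, and integrate $\nabla\cdot\Theta_1$ by parts. The resulting terms contain
at most one factor $\nabla y$, which is bounded in $L^2$. All their other factors have
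bounded moments of every order. Consequently $\|\Xi\|_{3/2}\le C$.

Denote a time shift by $h$ with a subscript, and write
\[
 \Psi_h=\Psi+I+M',\qquad I=\int_0^h\Xi_{h'}\,dh'.
\]
The martingale increment $M'$ is orthogonal to $\Psi$, and $\|M'\|_2^2\asymp h$ by
(\ref{qv}). Further, $\|I\|_{3/2}\lesssim h$ and
$\|I\|_4=\|\Psi_h-\Psi-M'\|_4\lesssim1$. Interpolation gives
$\|I\|_2\lesssim h^{3/5}$. For small $h$, therefore,
\begin{equation}
 \min_{a\in\mathbb C}\|\Psi_h-a\Psi\|_2^2\asymp h .
\label{incr}
\end{equation}

The same lower bound holds on the time interval $[0,\T/2]$. Taking there $a=0$ and one
small fixed lag, we see that $\|\Psi\|_2$ and $\|\Psi_h\|_2$ are bounded below for all
small $h$. The left side of (\ref{incr}), divided by $\|\Psi_h\|_2^2$, equals
$1-|\rho|^2+O(\eps^{0.9})$. This proves $\gamma_R\asymp\eps^2$ in both dimensions.

The phase follows from
\begin{equation}
 \av{\Psi_h\Psi^*}=\|\Psi\|_2^2+\av{I\Psi^*},\qquad
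 |\av{I\Psi^*}|\le\|I\|_{3/2}\|\Psi\|_3\lesssim h .
\label{phase}
\end{equation}
For small $h_0$, it shows that $e^{-i\Omega s}\rho(s)$ stays close to $1$ at all lags
$s\le h_0\eps^{-2}$. The logarithm in (\ref{rho}) is thus well defined, and
\[
 \omega_R=\Omega+O(\eps^2).
\]

\emph{Two dimensions.} Inserting (\ref{psi}) gives (\ref{main}). For the intensity,
expand $\|X+v\|_2^2$. The term $\|X\|_2^2$ is given by (\ref{var}), and $\|v\|_2$ is
bounded. By Appendix~\ref{wick}, $X$ is the sum of a field of size $1$ and the
divergence of such a field. The cross term is therefore $O(1+\|v\|_2+\|\nabla v\|_2)$.
This proves (\ref{intensity}).

\emph{One dimension.} Here all $\|\psi\|_n$ are bounded. Also
$\|\psi\|_2\ge\|\chi_1*\psi\|_2\ge c$, by the lower bound above with $\Lambda=1$. This
gives the statement on the intensity. It remains to show that the frequency shift is
negative and of order $\eps^2$.

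The increment of $X^G$ over $j$ lattice spacings has variance $O(\eps|j|)$. Thus
$F=-ig|\psi|^2\psi+O(\eps^{1/4})$ in every $L^n$, and $\|\Xi\|_2$ is bounded. Since
$\av{\Psi^*\Delta\Psi}$ is real,
\begin{align*}
 \mathrm{Im}\av{\Xi\Psi^*}
 &=-g\,\mathrm{Re}\av{|\psi|^2\psi\,(\chi_\Lambda*\chi_\Lambda*\psi)^*}+O(\eps^{1/4})\\
 &=-g\|\psi\|_4^4+O(\Lambda^{-1/2})+O(\eps^{1/4}).
\end{align*}
The last step uses $\|\nabla v\|_2\le C$ and the $k^{-2}$ spectrum of $X^G$. The
constant in $O(\Lambda^{-1/2})$ is independent of $\Lambda$.

For large $\Lambda$ this expression is at most $-c$, and the same is true after a time
shift $h'\le h$. Replacing $\Psi$ by $\Psi_{h'}$ in $\av{\Xi_{h'}\Psi^*}$ costs
$O(\sqrt h)$. Hence $\mathrm{Im}\av{I\Psi^*}\le-ch/2$ for $h\le h_0$. With
(\ref{phase}) we obtain $\omega_0-\omega_R\asymp\eps^2$, which completes the proof of
the theorem.

\subsection{Comparison with the one-loop theory}

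Our results confirm two conclusions of \cite{Tauber}: the frequency is lowered, and in
two dimensions the leading shift is symmetric under $\mu\leftrightarrow\sigma$. The
quantitative statements differ.

In one dimension, a cutoff $\gamma_0\propto\lambda$ in (\ref{oneloop}) would give a
shift of order $\lambda^{1/2}$. The actual damping is larger than $\lambda$, and the
shift is of order $\lambda^{2/3}$.

In two dimensions, $\gamma_0\propto\lambda$ has the correct order of magnitude, but
(\ref{oneloop}) then yields the denominator $64\pi$ in place of $48\pi$ in
(\ref{main}). The parameters of \cite{Tauber} are defined by expanding the vertex
function about zero external frequency, whereas (\ref{rho}) measures the oscillation
itself. Equations (\ref{main}) and (\ref{intensity}) combine into
\[
 \omega_R=\omega_0-2g\,\overline{|z^c_x|^2}+O(\lambda).
\]
The leading shift is thus twice that of a deterministic orbit with the same intensity.

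\section{Conclusion and outlook}

For the unrestricted lattice Lotka--Volterra model with small predation rate, we have
established the following.
(i) Both species persist for longer than any power of $1/\lambda$, already on lattices
of side $\lambda^{-1/(4-d)}$. A well-mixed population of that total size is lost after
a polynomial time \cite{Parker}.
(ii) The fluctuations saturate without any carrying capacity, at a level that is
bounded independently of the lattice size.
(iii) The infrared-divergent frequency shift is replaced by one of order
$\lambda^{2/3}$ in one dimension, and by the explicit $\lambda\ln(1/\lambda)$ law
(\ref{main}) in two.
(iv) The damping is positive and of order $\lambda^{2/(4-d)}$.

Several questions remain open. We have not proved coexistence for infinite times, which
would require control of the recovery from rare large outbreaks. The prefactors in one
dimension are bounded but not computed. The rate $\gamma_R$ describes the loss of
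coherence up to lags $h_0\eps^{-2}$, and need not equal the asymptotic decay rate. We
also make no claim about the renormalized diffusivity or about predation rates of order
one. It would be interesting to treat unequal hopping rates and the rock-paper-scissors
model of \cite{Yao}, for which the non-resonance condition (\ref{hom}) has to be
reexamined.

\appendix

\section{Gaussian approximation of the linear fluctuations}
\label{gauss}

Realize each channel by thinning a Poisson random measure. Using the same measures, let
$M^0$ be the martingale with constant rates $W_\alpha(0)/\lambda$ and jumps
$\eps^{-1}e^{-i\Omega t}\lambda j_\alpha$. After $\tau_*$, continue $M$ with the
increments of $M^0$. Let $X^0$ be defined as $X$, with $M^0$ in place of $M$. If $p_t$
is the lattice heat kernel, then for $L\ge1/\eps$
\[
 \mathcal I:=\frac\lambda{\eps^2}\int_0^\infty e^{-2\eps^2t}\sum_xp_t(x)^2\,dt
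 \lesssim\ln\frac1\eps .
\]

Before $\tau_*$, the rates of $M$ and $M^0$ differ by a relative amount
$O(\eps^{1-\kappa})$. So do their jumps, with exponential spatial decay. The stochastic
integral representing $X-X^0$ at a given point therefore has predictable quadratic
variation $O(\eps^{1-\kappa}\mathcal I)$ and jumps $O(\eps)$. Burkholder's inequality
\cite{Burkholder} bounds the $L^n$ norm of a martingale in terms of the square root of
the former and the largest jump. It gives $X-X^0=O(\eps^{2/5})$ in every $L^n$.

Next we use the Koml\'os--Major--Tusn\'ady coupling \cite{KMT,EK}. A compensated
unit-rate Poisson process and a Brownian motion can be coupled so that their maximal
difference on $[0,t]$, $t\ge2$, is $O(\ln t)$ in every $L^n$. Apply this independently
to each channel of $M^0$ on each unit interval of the original time. Replacing the
Poisson processes by the Brownian motions defines $X^G$.

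The difference $X^0-X^G$ is a sum of independent centered terms, one for each channel
and interval. Integration by parts within each interval and the
Marcinkiewicz--Zygmund inequality bound its $L^n$ norm by
$C_n\sqrt{\lambda\mathcal I}\ln(1/\lambda)$. This proves (\ref{kmt}). The field $X^G$
is used only to estimate moments, so it need not be adapted.

Put $\mathcal E_k=\eps^{-2}E_{\eps k}$. By (\ref{noise}), the equal-time covariances of
$X^GX^{G*}$ and $X^GX^G$ have the respective Fourier symbols
\begin{equation}
 (\mu+\sigma+2\eps^2\mathcal E_k)\,\frac{1-e^{-2(1+\mathcal E_k)\tau}}{1+\mathcal E_k},
 \qquad
 (\mu-\sigma+i\omega_0)\,
 \frac{e^{-2i\Omega t}-e^{-2(1+\mathcal E_k)\tau}}{1+\mathcal E_k-i\Omega/\eps^2}.
\label{symb}
\end{equation}
Summing the first over $k$ gives (\ref{var}). The covariance associated with the second
is $O(\eps^{2-d})$. In the Brillouin zone, the $n$th derivatives of both symbols are
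$O((1+|k|)^{-2-n})$, uniformly in $\tau$.

\section{Short-wavelength terms in the amplitude equation}
\label{wick}

We prove Lemma~\ref{rem}. Call a field negligible if all its $L^n$ norms are
$O(\eps^{1/4})$. Since $\eps^{1/4}\le N^{-6}$, negligible fields and their divergences
are admissible terms $Y$.

Put $u=Ny=v+X_N$. By (\ref{crude}), $u$ is Lipschitz with constant
$O(\eps^{-7\kappa})$, and $\psi=u+Z+O(\eps^{3/4})$. The equations for $v$ and $X$ give
\[
 du=\bigl(D\Delta u+F+Z+O(\eps^{3/4})\bigr)d\tau+dM_N .
\]
Within each local form in $F$, we may replace $u$ by its value at the base point, and
$Z$ by its Gaussian counterpart $Z^G$. Both errors are negligible. The term cubic in
$u$ becomes $-ig|u|^2u$. We expand the rest in Wick products of $Z^G$.

\emph{Contractions.} In $d=1$ the covariances of $Z^G$ are $O(b)$. In $d=2$,
(\ref{symb}) shows that the covariance of $Z^GZ^{G*}$ at a separation of $j$ sites is
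\[
 \frac{\mu+\sigma}{2\pi D}\ln\frac1\eps+O\Bigl(1+\ln N+\ln_+\frac1\tau+|j|\Bigr),
\]
while that of $Z^GZ^G$ is $O(1)$.

There are two contractions of the first kind in $G$. Their leading parts add up to
$-i\nu\,a*(u+Z^G)$, where $a$ is an exponentially decaying lattice kernel with sum one.
We combine this with the term $i\nu\psi$ in $F$. The field $\nu(u-a*u)$ is negligible.
The field $\nu(Z^G-a*Z^G)$ is the divergence of a negligible field, because
\[
 Z^G(x+\eps j)-Z^G(x)=\nabla\cdot\int_0^1\eps j\,Z^G(x+\theta\eps j)\,d\theta .
\]
All other contractions, and the term $\eps^{2-d}\mathcal K_\tau$, are linear in
$u+Z^G$ with coefficients of size $b$. Their parts containing $u$ are admissible with
$\Theta_1=0$.

\emph{Wick products.} After division by $N$, each remaining term is a monomial $P(y)$
times a superposition, with exponentially decaying weights, of Wick products $Y_n$ of
$n\in\{1,2,3\}$ lattice translates of $Z^G$ or $Z^{G*}$. Its prefactor has size
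$N^{2-n}$.

The symbols of $Z^G$ are those in (\ref{symb}), multiplied by $(1-\hat\chi(k/N))^2$. A
dyadic decomposition in $k$ and summation by parts bound both covariances by
\[
 b\,\vartheta\bigl(N(|x-x'|+\eps)\bigr),\qquad
 \vartheta(s)=C\,\frac{1+\ln_+(1/s)}{(1+s)^3}.
\]
Lattice translations change this bound only by a polynomial factor in the shifts. By
Wick's theorem, the covariance of $Y_n$ is bounded by $Cb^n\vartheta(N|x-x'|)^n$, up to
such a factor.

Decompose
\[
 Y_n=\chi_{N/2}*Y_n+\nabla\cdot\nabla\Delta^{-1}(Y_n-\chi_{N/2}*Y_n).
\]
The operator acting on $Y_n$ inside the divergence has a kernel $N^{d-1}\Gamma(Nx)$,
where $\Gamma$ decays rapidly and is $O(|x|^{1-d})$ at the origin. By Young's
inequality, the first term has variance $O(b^n)$, and the field inside the divergence
has variance $O(b^n/N^2)$. All moments of a Gaussian polynomial of fixed degree are
comparable \cite{Janson}.

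Including the prefactor, $\Theta_1$ has size $N^{1-n}b^{n/2}\le\sqrt b$. For $n\ge2$,
$\Theta_0$ has size $N^{2-n}b^{n/2}\le b$, and so has $\varphi_r*Y$ because $Nr\ge1$.
For $n=1$, the field $Y_1$ contains only wavevectors $|k|\ge N$, so $\Theta_0=0$. At
those wavevectors $\hat\varphi(rk)$ decays faster than any power of $|k|$, because
$r\ge N^{-3/5}$. Hence $\varphi_r*Y$ has size $b$ in this case too.

\section{Arbitrarily large lattices}
\label{large}

Let $L>L'=\lceil\lambda^{-p-1}\rceil$. Identify a cube of side $L'$, centered at the
site $x$, with the sites of a periodic system $(A',B')$ of that size. Couple
corresponding reactions and interior hops at the smaller of their two rates, and let
the excess events occur separately. Put
\[
 \mathcal D_j=|A_j-A'_j|+|B_j-B'_j|,\qquad
 \mathcal U=\sum_{j\in\text{cube}}e^{-|j-x|}\,\mathcal D_j .
\]
Until the stopping time of the small system, $\lambda A'_j$ and $\lambda B'_j$ are
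bounded.

Unmatched births, deaths and interior hops from $j$ occur at a rate
$O(\mathcal D_j)$. If $A_j\le A'_j$ or $B_j\le B'_j$, the unmatched predation rate
$\lambda|A_jB_j-A'_jB'_j|$ is also $O(\mathcal D_j)$. If both $A_j>A_j'$ and
$B_j>B_j'$, an unmatched predation leaves $\mathcal D_j$ unchanged.

The drift of $\mathcal U$ is thus at most $C\mathcal U$ plus a contribution from hops
across the boundary. By translation invariance, the mean occupation of a site in either
system is at most $C\lambda^{-1}e^{\sigma t}$. The boundary contribution therefore has
mean at most $e^{\sigma t-L'/3}$ for small $\lambda$.

Gronwall's inequality and optional stopping now bound the probability that $\mathcal U$
reaches $e^{-L'/10}$, before time $2T$ and before the stopping time, by
$e^{CT-L'/5}$. This is smaller than any power of $\lambda$, since $T\le\lambda L'$.

Together with (\ref{stop}), it follows that the two systems agree within distance
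$L'/10$ of $x$ up to time $2T$, except with probability $O(\lambda^n)$ for every $n$.
The field $z^c$ is bounded, and the coarse-graining kernel decays faster than any power
of $\eps|j-x|$. All averages in the theorem therefore differ by $O(\lambda^n)$ between
the two systems.

\begin{thebibliography}{99}
\bibitem{Parker} Parker M and Kamenev A 2009 \emph{Phys. Rev. E} \textbf{80} 021129
\bibitem{Dobrinevski} Dobrinevski A and Frey E 2012 \emph{Phys. Rev. E} \textbf{85} 051903
\bibitem{Mobilia} Mobilia M, Georgiev I T and T\"auber U C 2007 \emph{J. Stat. Phys.} \textbf{128} 447
\bibitem{Washenberger} Washenberger M J, Mobilia M and T\"auber U C 2007 \emph{J. Phys.: Condens. Matter} \textbf{19} 065139
\bibitem{McKane} McKane A J and Newman T J 2005 \emph{Phys. Rev. Lett.} \textbf{94} 218102
\bibitem{Butler} Butler T and Reynolds D 2009 \emph{Phys. Rev. E} \textbf{79} 032901
\bibitem{Tauber} T\"auber U C 2012 \emph{J. Phys. A: Math. Theor.} \textbf{45} 405002 (arXiv:1206.2303)
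\bibitem{Review18} Dobramysl U, Mobilia M, Pleimling M and T\"auber U C 2018 \emph{J. Phys. A: Math. Theor.} \textbf{51} 063001
\bibitem{Review24} T\"auber U C 2024 Stochastic spatial Lotka--Volterra predator-prey models, arXiv:2405.05006
\bibitem{Yao} Yao L H, Swailem M, Dobramysl U and T\"auber U C 2023 Perturbative field-theoretical analysis of three-species cyclic predator-prey models, arXiv:2303.08713
\bibitem{Abta} Abta R, Schiffer M and Shnerb N M 2007 \emph{Phys. Rev. Lett.} \textbf{98} 098104 (arXiv:cond-mat/0608108)
\bibitem{Risler} Risler T, Prost J and J\"ulicher F 2004 \emph{Phys. Rev. Lett.} \textbf{93} 175702
\bibitem{Serrao} Serrao S R and T\"auber U C 2017 A stochastic analysis of the spatially extended May--Leonard model, arXiv:1706.00309
\bibitem{Kuksin} Kuksin S and Nersesyan V 2012 Stochastic CGL equations without linear dispersion in any space dimension, arXiv:1205.0755
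\bibitem{Trenberth} Trenberth W J 2019 Global well-posedness for the two-dimensional stochastic complex Ginzburg--Landau equation, arXiv:1911.09246
\bibitem{Matsuda} Matsuda T 2020 Global well-posedness of the two-dimensional stochastic complex Ginzburg--Landau equation with cubic nonlinearity, arXiv:2003.01569
\bibitem{Shatah} Shatah J 1985 \emph{Commun. Pure Appl. Math.} \textbf{38} 685
\bibitem{DPD} Da Prato G and Debussche A 2003 \emph{Ann. Probab.} \textbf{31} 1900
\bibitem{MW} Mourrat J-C and Weber H 2017 \emph{Commun. Pure Appl. Math.} \textbf{70} 717
\bibitem{HR} Hairer M and Rosati T 2024 \emph{Ann. PDE} \textbf{10} 3
\bibitem{Villani} Villani C 2009 Hypocoercivity, \emph{Mem. Amer. Math. Soc.} \textbf{202} no. 950
\bibitem{Shirikyan} Shirikyan A 2011 \emph{J. Math. Anal. Appl.} \textbf{384} 130
\bibitem{Waldvogel} Waldvogel J 1986 \emph{J. Math. Anal. Appl.} \textbf{114} 178
\bibitem{Lawler} Lawler G F and Limic V 2010 \emph{Random Walk: A Modern Introduction} (Cambridge University Press)
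\bibitem{Burkholder} Burkholder D L 1973 \emph{Ann. Probab.} \textbf{1} 19
\bibitem{KMT} Koml\'os J, Major P and Tusn\'ady G 1975 \emph{Z. Wahrsch. Verw. Gebiete} \textbf{32} 111
\bibitem{EK} Ethier S N and Kurtz T G 1986 \emph{Markov Processes: Characterization and Convergence} (Wiley) chapter 7
\bibitem{Janson} Janson S 1997 \emph{Gaussian Hilbert Spaces} (Cambridge University Press)
\end{thebibliography}

\end{document}
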